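\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\auth}{\textsc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\tr}{\widetilde r}
\newcommand{\tlam}{\widetilde\lambda}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\hz}{\widehat z}
\newcommand{\GO}{\mathcal{O}}
\newcommand{\Acal}{\mathcal{A}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{General nonlinear hyperbolic systems:\\
Front tracking with restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}
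\maketitle

\begin{abstract}
We give a short proof of the theorem of Glass and LeFloch on the existence
and convergence of front tracking approximations for strictly hyperbolic
systems in one space variable. Neither genuine nonlinearity nor conservation
form is assumed. First, we deduce all the interaction estimates we need from
one contraction in $L^1$. Second, we define a scheme that has a single rule
for all collisions and is \emph{restarted} whenever its total error exceeds a
threshold. Each restart is paid for by a fixed decrease of the Glimm
functional, so that no pointwise interaction estimate on speeds and no
generation order is required. Third, we show by an estimate of Bony type that
nearby fronts have nearly equal speeds, and we deduce that the limit is an
entropy solution.
\end{abstract}

%==================================================================
\section{Introduction}

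This paper concerns the front tracking approximation of general, strictly
hyperbolic systems in one space variable. \auth{Glass and LeFloch}
\cite[Theorem~5.1]{GL} proved that, for data with small total variation, such
approximations exist for all times and converge to the entropy solution. Our
purpose is to give a simpler proof of this theorem. The results of \cite{GL}
on nondegenerate flux and on graph solutions are not discussed here.

For genuinely nonlinear conservation laws, existence goes back to
\auth{Glimm} \cite{Glimm}. Front tracking was developed by \auth{Dafermos}
\cite{Dafermos}, \auth{DiPerna} \cite{DiPerna}, \auth{Bressan}
\cite{Bressan1}, \auth{Risebro} \cite{Risebro}, and \auth{Baiti and Jenssen}
\cite{BJ}. After the work of \auth{Liu} \cite{Liu}, general flux functions
were treated with the Glimm scheme by \auth{Liu and Yang} \cite{LY},
\auth{Iguchi and LeFloch} \cite{IL}, and \auth{Bianchini} \cite{Bianchini1},
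and by vanishing viscosity by \auth{Bianchini and Bressan} \cite{BB}. Front
tracking in this generality is due to \cite{GL} and, independently, to
\auth{Ancona and Marson} \cite{AM}.

Without genuine nonlinearity, a front stands for a whole packet of shocks and
rarefactions. Two errors must then be kept small while the number of fronts
stays finite: the spread of the speeds inside each packet, called its
\emph{inner speed variation}, and the total strength of the \emph{artificial
fronts}. In \cite{GL} the first error is handled by pointwise interaction
estimates on speeds and a splitting rule. The second is handled by switching
between accurate and approximate solvers and by counting the fronts of each
generation. Both steps rest on interaction estimates for strengths, taken
from \cite{Bianchini1,IL}.

Our main observation is that the two errors can be removed together. We
measure the spread of speeds by an \emph{integral} and add the strength of
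the artificial fronts. The resulting number $E$ grows at most by a multiple
of the decrease of the Glimm functional. We always use the approximate
solver, and we split nothing as long as $E\le\eps^3$. When $E$ exceeds
$\eps^3$ we \emph{restart}: artificial fronts are turned into waves, and all
waves are cut into thin pieces. If artificial fronts are given a large weight
in the Glimm functional, a restart does not increase it. Hence there are only
finitely many restarts, and between two of them no wave is created.

The interaction estimates are proved here rather than quoted. We also prove
directly that the limit is an entropy solution, including for nonconservative
systems; in \cite{GL} this step is written out for conservative systems with
a convex entropy. As in \cite{GL}, uniqueness is not reproved. The semigroup
of \cite{BB} is used only at the very end, to identify a solution that has
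already been constructed.

Several ingredients are borrowed. The Riemann solver is that of \cite{BB}.
The interaction potential is that of \cite{Bianchini1}, and so is the idea of
treating incoming waves as an approximate fixed point.
Propositions~\ref{P:trunc} and~\ref{P:merge} are versions of estimates found
there, and working with derivatives in $L^1$ is what shortens them. The
collision rule is the simplified solver of \cite{Bressan1,BJ}. Artificial
fronts are also resolved into waves, at prescribed times, in fractional step
schemes; see \auth{Ancona, Caravenna, and Marson} \cite{ACM}. The functional
in Lemma~\ref{L:Bony} is a truncation of the one introduced in kinetic theory
by \auth{Bony} \cite{Bony}. We do not need the finer control of speeds
obtained by \auth{Bianchini and Modena} \cite{BM} and \auth{Baitenov and
Modena} \cite{BaM}.

The paper is organized as follows. Section~\ref{S:waves} treats wave packets
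and their interactions. Section~\ref{S:scheme} states the theorem and
constructs the approximations. Section~\ref{S:conv} proves their convergence.

%==================================================================
\section{Wave packets and interaction estimates}
\label{S:waves}

\subsection{Notation}

We consider the Cauchy problem
\begin{equation}\label{system}
\del_t u+A(u)\,\del_x u=0,\qquad u(0,\cdot)=u_0,\qquad u(t,x)\in\RR^N .
\end{equation}
The matrix $A(u)$ is smooth near the origin, with eigenvalues
$\lam_1(u)<\dots<\lam_N(u)$ and right eigenvectors $r_j(u)$. As in
\cite[Sections~3 and~4]{GL}, shocks are specified by maps
$\tr_j(u,v,\sigma)\in\RR^N$ and $\tlam_j(u,v,\sigma)\in\RR$, defined near
$(0,0,\lam_j(0))\in\RR^N\times\RR\times\RR$. We assume only that they are of
class $C^2$ and that
\begin{equation}\label{hyp}
\tr_j(u,0,\sigma)=r_j(u),\qquad \tlam_j(u,0,\sigma)=\lam_j(u).
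\end{equation}
For every $A$, the center manifold theorem provides such maps for which the
solutions of
\begin{equation}\label{tw}
u_x=v\,\tr_j,\qquad v_x=v\,(\tlam_j-\sigma),\qquad \sigma_x=0
\end{equation}
are viscous profiles, that is, $u_{xx}=(A(u)-\sigma)u_x$; see
\cite[Section~4]{BB}. We call this choice the {\bf viscous case}. It is the
choice made for conservative systems, where it yields Liu's solution of the
Riemann problem \cite{Bianchini2,BB}.

We write $a\lesssim b$ for $a\le Cb$, and $a=\GO(b)$ for $|a|\le Cb$, where
$C$ depends only on $A,\tr_j,\tlam_j$. All states and strengths are assumed
small. We fix $\delta>0$ so small that the intervals
$\Sigma_j:=[\lam_j(0)-\delta,\lam_j(0)+\delta]$ are disjoint and that
$\tr_j,\tlam_j$ are defined for $\sigma\in\Sigma_j$ and small $(u,v)$.

For $q\in L^\infty(0,\ell)$, let $Pq$ be the derivative of the convex hull of
$\tau\mapsto\int_0^\tau q$. Thus, with $z(\tau):=\int_0^\tau(q-\sigma)$, we
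have $\sigma=Pq$ if and only if
\begin{equation}\label{char}
\begin{gathered}
\sigma\text{ is non-decreasing},\qquad z\ge0,\qquad z(\ell)=0,\\
\sigma\text{ is constant on each component of }\{z>0\}.
\end{gathered}
\end{equation}
The operator $P$ preserves constants and integrals. It also preserves order.
Indeed, up to a null set, $\{Pq<y\}$ is the interval from $0$ to the first
minimum point of $\int_0^\tau(q-y)$, and this point can only move to the left
when $q$ increases. Hence, as in \cite{CT},
$\int(Pq_1-Pq_2)_+\le\int\big(P\max(q_1,q_2)-Pq_2\big)=\int(q_1-q_2)_+$, so
that
\begin{equation}\label{contr}
\|Pq_1-Pq_2\|_{L^1}\le\|q_1-q_2\|_{L^1}.
\end{equation}
We measure the spread of a function $\sigma$ on $(0,\ell)$ by
\[
W(\sigma):=\iint_{0<\tau_1<\tau_2<\ell}
|\sigma(\tau_2)-\sigma(\tau_1)|\,d\tau_1d\tau_2 .
\]

Given a family $j$ and a sign $e=\pm1$, we set
\[
F(u,z,\sigma):=\big(e\,\tr_j(u,ez,\sigma),\ \tlam_j(u,ez,\sigma)\big).
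\]
By \eqref{hyp} we have $\del_\sigma F=\GO(|z|)$, and therefore
\begin{equation}\label{lip}
|F(u_1,z_1,\sigma_1)-F(u_2,z_2,\sigma_2)|
\lesssim|u_1-u_2|+|z_1-z_2|+\min(|z_1|,|z_2|)\,|\sigma_1-\sigma_2|.
\end{equation}

\begin{defi}
A {\bf $j$-wave} of strength $s=e\ell$, $\ell\ge0$, issuing from $u_-$ is a
triple $(u,z,\sigma)$ of functions on $[0,\ell]$, with $(u,z)$ small and
$\sigma\in\Sigma_j$, such that $(p,q):=F(u,z,\sigma)$ satisfies
\begin{equation}\label{wave}
u(\tau)=u_-+\int_0^\tau p,\qquad
z(\tau)=\int_0^\tau(q-Pq),\qquad \sigma=Pq .
\end{equation}
Its right state is $\psi_j(s;u_-):=u(\ell)$, its jump is
$[u]:=u(\ell)-u(0)$, and its {\bf inner speed variation} is
$\vartheta:=\sigma(\ell-)-\sigma(0+)$. If $\sigma$ is a constant $\Lam$, the
pair $(u_-,u(\ell))$ is an {\bf admissible shock} with speed $\Lam$.
\end{defi}

With $v=ez$ and the parameter $e\tau$, this is the definition used in
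\cite{BB,GL}; for $e=-1$ the change of variables turns the convex hull into
the concave one. The associated self-similar solution equals $u(\tau)$ on the
ray $x/t=\sigma(\tau)$ and is constant on either side of these rays.

\subsection{Properties of wave packets}

\begin{proposition}[Structure of a wave]\label{P:wave}
For all small $u_-$ and $s$ there is a unique $j$-wave of strength $s$
issuing from $u_-$. Its speed $\sigma$ is Lipschitz continuous, and
\begin{gather}
[u]=s\,r_j(u_-)+\GO(\ell^2),\qquad \sigma=\lam_j(u_-)+\GO(\ell),
\label{consist}\\
\vartheta^3\lesssim W(\sigma)\le\vartheta\,\ell^2/2. \label{theta}
\end{gather}
For every $\eta>0$, the wave can be cut into finitely many consecutive
pieces, each of which is a $j$-wave with $\vartheta\le\eta$.
\end{proposition}

\begin{proposition}[Translation and truncation]\label{P:trunc}
Take a wave of length $\ell+m$, remove a piece of length $m\ge0$ at one of
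its ends, and let $(u^\circ,z^\circ,\sigma^\circ)$ be the rest, parametrized
by $[0,\ell]$. Let $(u,z,\sigma)$ be a wave of the same family and sign and
of length $\ell$, and set $d:=|u(0)-u^\circ(0)|$. Then
\[
\big|[u]-[u^\circ]\big|\lesssim\ell\,(m+d),\qquad
\|\sigma-\sigma^\circ\|_{L^1}\lesssim m+\ell d .
\]
\end{proposition}

\begin{proposition}[Merging]\label{P:merge}
Let two $j$-waves of the same sign $e$ connect $u_l$ to $u_m$ and $u_m$ to
$u_r$. For $i=1,2$, denote their lengths by $\ell_i>0$, their speeds by
$\sigma_i$, and the mean value of $\sigma_i$ by $\Lam_i$. Let $\sigma^\circ$
be the concatenation of $\sigma_1$ and $\sigma_2$, defined on $[0,\ell]$ with
$\ell=\ell_1+\ell_2$. Let $(u,z,\sigma)$ be the $j$-wave of strength $e\ell$
issuing from $u_l$. Then there is a number $I\ge0$ such that
\begin{gather}
|u(\ell)-u_r|+\|\sigma-P\sigma^\circ\|_{L^1}\lesssim I, \label{m1}\\
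W(P\sigma^\circ)\le W(\sigma^\circ)-I, \label{m2}\\
W(P\sigma^\circ)\le W(\sigma_1)+W(\sigma_2)
   +\ell_1\ell_2\,(\Lam_2-\Lam_1)+I. \label{m3}
\end{gather}
\end{proposition}

\begin{corollary}[Riemann problem]\label{C:RP}
There is a constant $\kappa\ge1$ such that any two small states $u_-,u_+$ are
connected by a unique succession of small waves of the families $1,\dots,N$,
and the strengths of these waves satisfy
$\sum_j|s_j|\le\frac\kappa2\,|u_+-u_-|$.
\end{corollary}

\subsection{Proof of the wave estimates}

\begin{proof}[Proof of Proposition~\ref{P:wave}]
Let $Y$ be the closed subset of $L^1(0,\ell)$ formed by the functions
$y=(p,q)$ with $|p-e\,r_j(0)|\le\delta$ and $q\in\Sigma_j$. For $y\in Y$,
define $(u,z,\sigma)$ by \eqref{wave} and set $Ty:=F(u,z,\sigma)$. We have
$|u-u_-|+z\lesssim\ell$ and $\sigma\in\Sigma_j$, so that
\begin{equation}\label{Ty}
Ty=\big(e\,r_j(u_-),\lam_j(u_-)\big)+\GO(\ell).
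\end{equation}
Thus $T$ maps $Y$ into itself. By \eqref{contr}, a change of size $h$ in $y$,
measured in $L^1$, changes $(u,z)$ by $\GO(h)$ in $L^\infty$ and $\sigma$ by
$\GO(h)$ in $L^1$. By \eqref{lip} it changes $Ty$ by $\GO(\ell h)$ in $L^1$.
So $T$ is a contraction with constant $1/2$, and its fixed point gives the
unique wave. Since $P$ preserves order, \eqref{Ty} yields \eqref{consist}.

Let $\tau\in(0,\ell)$ be a zero of $z$. By \eqref{lip}, $q$ is continuous at
$\tau$, with value $\lam_j(u(\tau))$. Since $z'=q-\sigma$ and $z$ is minimal
at $\tau$, we obtain $\sigma(\tau+)\le\lam_j(u(\tau))\le\sigma(\tau-)$.
Equality holds because $\sigma$ is non-decreasing. Thus $\sigma$ is
continuous on $(0,\ell)$, equals $\lam_j(u)$ where $z=0$, and is locally
constant elsewhere. On a compact subinterval, its increment is therefore
either zero or the increment of $\lam_j(u)$ between the first and the last
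zero of $z$. Hence $\sigma$ has a uniform Lipschitz constant $C$. Restricting
$\tau_1$ and $\tau_2$ to the two end intervals of length $\vartheta/(3C)$
gives the lower bound in \eqref{theta}. The upper bound is clear.

Finally, divide $[\sigma(0),\sigma(\ell)]$ into steps of length at most
$\eta$, and cut at the first point where $\sigma$ reaches each interior
division value. Since $\sigma$ is not constant near such a point, $z$
vanishes there. By \eqref{char}, each piece is a wave.
\end{proof}

The next two propositions rest on the following consequence of the
contraction property.

\begin{lemma}[Comparison]\label{L:comp}
Let $(u^\circ,z^\circ,\sigma^\circ)$ be a triple on $[0,\ell]$, with
$z^\circ\ge0$, such that
$y^\circ=(p^\circ,q^\circ):=F(u^\circ,z^\circ,\sigma^\circ)$ belongs to $Y$
and $u^\circ(\tau)=u^\circ(0)+\int_0^\tau p^\circ$. Set
\[
\hs:=Pq^\circ,\qquad \hz(\tau):=\int_0^\tau(q^\circ-\hs),\qquad
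R:=\int_0^\ell\Big(|\hz-z^\circ|+\min(\hz,z^\circ)\,|\hs-\sigma^\circ|\Big).
\]
Then every wave $(u,z,\sigma)$ of the same family, sign, and length satisfies
\[
\big|[u]-[u^\circ]\big|+\|\sigma-\hs\|_{L^1}
\lesssim R+\ell\,|u(0)-u^\circ(0)|.
\]
\end{lemma}

\begin{proof}
Let $T$ be the map associated with $u_-=u(0)$, and let $y$ be its fixed
point. We have $Ty^\circ=F(u^\circ+u(0)-u^\circ(0),\hz,\hs)$. By \eqref{lip},
the right-hand side controls $\|Ty^\circ-y^\circ\|_{L^1}$. By \eqref{contr},
the left-hand side is controlled by
$\|y-y^\circ\|_{L^1}\le2\,\|Ty^\circ-y^\circ\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:trunc}]
Consider the function $q$ of the original wave. On the removed piece, replace
it by $\max\Sigma_j$ if this piece is the right end, and by $\min\Sigma_j$ if
it is the left end. By \eqref{char}, the image under $P$ of the modified
function is this constant on the removed piece and is $\hs=Pq^\circ$ on the
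rest. Hence \eqref{contr} gives $\|\hs-\sigma^\circ\|_{L^1}\lesssim m$. Since
$z^\circ(0)\lesssim m$ and $(\hz-z^\circ)'=\sigma^\circ-\hs$, we also have
$|\hz-z^\circ|\lesssim m$. As $\hz\lesssim\ell$, it follows that
$R\lesssim\ell m$, and Lemma~\ref{L:comp} gives both estimates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:merge}]
We apply Lemma~\ref{L:comp} to the concatenation
$(u^\circ,z^\circ,\sigma^\circ)$ of the two waves. Let $g$ and $h$ be the
primitives of $q^\circ$ and $\sigma^\circ$ that vanish at $0$. On each of the
two subintervals, $h$ is the convex hull of the restriction of $g$. Hence
$\conv g\le h\le g$ on $[0,\ell]$, so that $\conv h=\conv g$ and
$\hs=P\sigma^\circ$. Set
\[
w:=\hz-z^\circ=h-\conv h\ge0,\qquad\text{so that}\qquad w'=\sigma^\circ-\hs .
\]
On each component of $\{w>0\}$ the function $\hs$ is constant. Such a
component must contain $\ell_1$, since otherwise $w$ would be convex and
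positive there and zero at both ends. So $\{w>0\}$ is a single interval
$(a,b)$; if it is empty, we take $a=b=\ell_1$. The function $w$ is convex and
non-decreasing on $[a,\ell_1]$, and convex and non-increasing on
$[\ell_1,b]$. We define
\[
H:=w(\ell_1),\qquad I:=H\,(b-a),
\]
and obtain $\int w\le I/2$ and $\int|w'|=2H$. Since $z^\circ(\ell_1)=0$, we
have $z^\circ\lesssim b-a$ on $(a,b)$. Therefore
$R\le\int(w+z^\circ|w'|)\lesssim I$, which proves \eqref{m1}.

Removing the absolute value in $W$ gives the linear functional
\[
L(\sigma):=\iint_{\tau_1<\tau_2}\big(\sigma(\tau_2)-\sigma(\tau_1)\big)
=\int_0^\ell(2\tau-\ell)\,\sigma(\tau)\,d\tau,
\]
which coincides with $W$ on non-decreasing functions. Integrating by parts,
we find
\begin{equation}\label{WL}
W(\hs)=L(\sigma^\circ)-L(w')=L(\sigma^\circ)+2\int w\le L(\sigma^\circ)+I.
\end{equation}
This is \eqref{m3}, because
$L(\sigma^\circ)=W(\sigma_1)+W(\sigma_2)+\ell_1\ell_2(\Lam_2-\Lam_1)$.
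Moreover,
\[
W(\sigma^\circ)-L(\sigma^\circ)
=2\iint_{\tau_1<\tau_2}\big(\sigma^\circ(\tau_1)-\sigma^\circ(\tau_2)\big)_+
\ge2\int_a^{\ell_1}\!\!\int_{\ell_1}^b
\big(w'(\tau_1)-w'(\tau_2)\big)\,d\tau_2d\tau_1=2I .
\]
Together with \eqref{WL}, this gives \eqref{m2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:RP}]
The map $(s,u)\mapsto\psi_j(s;u)-u-s\,r_j(0)$ vanishes for $s=0$, and its
Lipschitz constant is arbitrarily small near the origin. In the variable $u$,
this is Proposition~\ref{P:trunc} with $m=0$. In the variable $s$, it is the
same proposition with $d=0$, combined with \eqref{Ty} on the removed piece.
The composition of the $N$ wave curves is therefore
$u_-+\sum_js_j\,r_j(0)$ plus a remainder that vanishes at $s=0$ and has a
small Lipschitz constant. Since the $r_j(0)$ form a basis, the contraction
principle applies.
\end{proof}

%==================================================================
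\section{Existence theorem and restarting scheme}
\label{S:scheme}

\subsection{Statement of the result}

We fix a speed $\lam_{N+1}>\max\Sigma_N$. The following notion is that of
\cite[Section~5.1]{GL}.

\begin{defi}\label{D:approx}
An {\bf $\eps$-approximate front tracking solution} is a piecewise constant
function $u^\eps$ on $\RR_+\times\RR$ with finitely many straight fronts,
which begin, end, or meet at finitely many points. Each front $(u_-,u_+)$ is
of one of two kinds.
\begin{itemize}
\item A $j$-front, $1\le j\le N$, satisfies $u_+=\psi_j(s;u_-)$. The
corresponding wave has $\vartheta=\GO(\eps)$, and the front travels with
speed $\sigma(0)+\GO(\eps)$.
\item An artificial front is an arbitrary jump traveling with speed
$\lam_{N+1}$. At each time, the sum of $|u_+-u_-|$ over these fronts is
$\GO(\eps)$.
\end{itemize}
\end{defi}

Let $w\in BV(\RR)$ be small, and suppose that each of its jumps is an
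admissible shock. The speed $\Lam(x)$ of the jump at $x$ is unique by
Corollary~\ref{C:RP}. Denoting by $\widetilde Dw$ the non-atomic part of the
derivative $Dw$, we define the measure
\[
\Acal[w]:=A(w)\,\widetilde Dw+\sum_x\Lam(x)\,\big(w(x+)-w(x-)\big)\,\delta_x .
\]

\begin{defi}[Compare \cite{DLM,BLP}]
Let $u(t,\cdot)$ have uniformly bounded variation and be Lipschitz continuous
in $t$ for the $L^1$ distance. We call $u$ an {\bf entropy solution} of
\eqref{system} if $u(0)=u_0$, all jumps of $u(t)$ are admissible shocks for
almost every $t$, and $\del_tu+\Acal[u(t)]=0$ in the sense of distributions.
\end{defi}

\begin{rema}
In the viscous case, \eqref{tw} shows that $(A(u)-\Lam)u'=(zu')'$ along the
wave of an admissible shock. Hence $\Lam[u]=\int A(u)u'\,d\tau$, and
$\Acal[w]$ is the nonconservative product of \cite{DLM} taken along viscous
profiles. If $A=Df$, this is the Rankine--Hugoniot relation, and every convex
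entropy pair $(\mathcal U,\mathcal F)$ satisfies
$[\mathcal F]-\Lam[\mathcal U]=-\int z\,D^2\mathcal U(u',u')\,d\tau\le0$.
By the chain rule in $BV$, an entropy solution is then a weak solution
satisfying all entropy inequalities.
\end{rema}

By a {\bf Riemann semigroup} we mean a semigroup $S_t$ with the following
properties. Its domain contains all $w$ with $|w(-\infty)|+TV(w)$ small. It
is Lipschitz continuous in $t$ for the $L^1$ distance, and it solves Riemann
problems as in Corollary~\ref{C:RP}. For some constants $L_0,\lam_\infty$ and
all $-\infty\le a<b\le\infty$, it satisfies
\begin{equation}\label{semi}
\int_a^b|S_tw_1-S_tw_2|\,dx
\le L_0\int_{a-\lam_\infty t}^{b+\lam_\infty t}|w_1-w_2|\,dx .
\end{equation}
In the viscous case, and so for all conservative systems, the vanishing
viscosity limits form such a semigroup
\cite[Theorem~1 and Sections~13, 14]{BB}. The uniqueness theorems in
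\cite{BLP,BB} single out \emph{the} entropy solution as a semigroup
trajectory.

\begin{theorem}[Existence and convergence]\label{T:main}
Consider a strictly hyperbolic system \eqref{system}, in conservative or
nonconservative form, together with maps satisfying \eqref{hyp}. There is
$c>0$ such that the following holds whenever $|u_0(-\infty)|+TV(u_0)<c$.
\begin{enumerate}
\item For each $\eps\in(0,1)$ there is an $\eps$-approximate front tracking
solution $u^\eps$ with $\|u^\eps(0)-u_0\|_{L^\infty}\le\eps$ and
$TV(u^\eps(t))\lesssim TV(u_0)$ for all $t\ge0$.
\item Every sequence $\eps\to0$ has a subsequence along which
$u^\eps(t)\to u(t)$ in $L^1_{\rm loc}$ for all $t\ge0$, where $u$ is an
entropy solution of \eqref{system}.
\item If a Riemann semigroup exists, as it does in the viscous case, the
whole family converges to $S_tu_0$. With $c$ and the implied constant now
depending also on $S$,
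\[
\int_a^b|u^\eps(t)-S_tu_0|\,dx\lesssim\eps\,(b-a+t).
\]
\end{enumerate}
\end{theorem}

The condition on $u_0(-\infty)$ is the usual normalization of the base state.
We prove the first statement in this section and the other two in
Section~\ref{S:conv}.

\subsection{Operations on fronts}

A {\bf configuration} is a finite ordered list of fronts $\alpha$ with
non-decreasing positions $x_\alpha$. The left state of the first front is
$u_0(-\infty)$, and the right state of each front is the left state of the
next. Each front has a family $j_\alpha$, a size $\ell_\alpha$, and a speed
$\Lam_\alpha$, and is of one of two kinds.
\begin{itemize}
\item A \emph{wave} $(u_\alpha,z_\alpha,\sigma_\alpha)$ of family
$j_\alpha\le N$ and strength $s_\alpha$. We set $\ell_\alpha:=|s_\alpha|$ and
let $\Lam_\alpha$ be the mean value of $\sigma_\alpha$.
\item An \emph{artificial front} with an arbitrary jump $[u_\alpha]$. We set
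$j_\alpha:=N+1$, $\Lam_\alpha:=\lam_{N+1}$, and
$\ell_\alpha:=\kappa\,|[u_\alpha]|$, with $\kappa$ from Corollary~\ref{C:RP}.
\end{itemize}
Fronts of size zero are discarded. Two consecutive fronts $\alpha<\beta$
{\bf collide} if $x_\alpha=x_\beta$ and $\Lam_\alpha\ge\Lam_\beta$. This
implies $j_\alpha\ge j_\beta$.

We use three operations. Each takes place at one point $x$ and leaves
unchanged the step function defined by the configuration.
\begin{itemize}
\item {\bf Collision.} Two colliding fronts $(u_l,u_m)$ and $(u_m,u_r)$ are
removed. Starting from $u_l$, we insert for $j=1,\dots,N$ the $j$-wave whose
strength is the sum of the incoming strengths of the family $j$. One
artificial front then leads to $u_r$.
\item {\bf Conversion.} An artificial front is replaced by the waves of
Corollary~\ref{C:RP}.
\item {\bf Cutting.} A wave is cut into pieces as in
Proposition~\ref{P:wave}.
\end{itemize}

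Let $\sigma^*$ be the concatenation of the functions $\sigma_\alpha$ of all
the waves. We introduce
\begin{align*}
V&:=\sum_\alpha\ell_\alpha,
&Q&:=\sum_{\alpha<\beta,\ j_\alpha>j_\beta}\ell_\alpha\ell_\beta+W(\sigma^*),\\
M&:=\sum_{\rm waves}(\ell_\alpha,\ \ell_\alpha\Lam_\alpha)\in\RR^2,
&E&:=\sum_{\rm waves}W(\sigma_\alpha)+\sum_{\rm artificial}\ell_\alpha .
\end{align*}
The number $E$ is the {\bf error} of the configuration. The vector $M$
consists of the length of the domain of $\sigma^*$ and the integral of
$\sigma^*$; it is needed only in Section~\ref{S:conv}. We write $\Delta$ for
the change caused by an operation.

\begin{proposition}[The Glimm functional controls the error]\label{P:Glimm}
There are constants $K>0$ and $V_0\in(0,1)$ such that, if $V\le V_0$ and
$|u_0(-\infty)|\le V_0$, the functional $\Upsilon:=V+KQ$ satisfies at every
operation
\begin{equation}\label{key}
(\Delta E)_++|\Delta M|\lesssim-\Delta\Upsilon .
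\end{equation}
\end{proposition}

\begin{proof}
To each operation we attach a number $I\ge0$ such that
$(\Delta E)_++|\Delta M|\lesssim I$ and one of the following holds, with a
fixed constant $C$:
\[
{\rm(A)}\quad\Delta V\le CI,\quad\Delta Q\le-I+CVI;
\qquad\qquad
{\rm(B)}\quad\Delta V\le-I,\quad\Delta Q\le CVI .
\]
With $K:=C+1$ and $KCV_0\le1/2$, both cases give $\Delta\Upsilon\le-I/2$,
and \eqref{key} follows. We use repeatedly that, on an interval of length
$\GO(V)$, the value of $W$ changes by $\GO(VI)$ when its argument is changed
by $\GO(I)$ in $L^1$, or when a piece of length $\GO(I)$ is inserted or
removed.

\smallskip\noindent
\emph{Collision with $j_\alpha>j_\beta$.} Let $I:=\ell_\alpha\ell_\beta$. The
left state of the wave $\beta$ moves by $\GO(\ell_\alpha)$. If $\alpha$ is a
wave, its left state moves by $\GO(\ell_\beta)$. By
Proposition~\ref{P:trunc} with $m=0$, the jumps of these waves change by
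$\GO(I)$, and so do their speeds in $L^1$. Thus the outgoing artificial front
has size $\GO(I)$ if $\alpha$ is a wave, and $\ell_\alpha+\GO(I)$ if $\alpha$
is artificial. Hence $V,E,M$ change by $\GO(I)$. In $Q$, the term
$\ell_\alpha\ell_\beta$ disappears and the rest changes by $\GO(VI)$. This is
case (A).

\smallskip\noindent
\emph{Collision of two waves of the same family and sign.} Take $I$ from
Proposition~\ref{P:merge}. We first replace $\sigma^\circ$ by
$P\sigma^\circ$, regarded as the speed of a single front. This changes
neither $V$, nor $M$, nor the first sum in $Q$. It increases $E$ by at most
$I$, by \eqref{m3} and $\Lam_\alpha\ge\Lam_\beta$. It decreases $W(\sigma^*)$
by at least $I$. Indeed, \eqref{m2} applies to pairs of points inside the
merged interval. The contribution of pairs with exactly one point inside does
not increase, since $\int|P\sigma^\circ-y|\le\int|\sigma^\circ-y|$ for every
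constant $y$, by \eqref{contr}. We then replace $P\sigma^\circ$ by the true
outgoing speed and add the artificial front. By \eqref{m1}, this changes
$V,E,M$ by $\GO(I)$ and $Q$ by $\GO(VI)$. This is case (A).

\smallskip\noindent
\emph{Collision of two $j$-waves of opposite signs.} Let
$I:=m:=\min(\ell_\alpha,\ell_\beta)$, and let $e$ be the sign of $s_\alpha$.
On the last piece of length $m$ of $\alpha$, and on the first piece of length
$m$ of $\beta$, we have $|u-u_m|+z\lesssim m$. Hence
\[
u_\alpha(\ell_\alpha-m)\quad\text{and}\quad u_\beta(m)
\qquad\text{both equal}\qquad u_m-e\,m\,r_j(u_m)+\GO(m^2).
\]
After these two pieces are removed, the rest of the longer wave therefore has
end states $u_l+\GO(m^2)$ and $u_r+\GO(m^2)$. We compare it with the outgoing
wave by Proposition~\ref{P:trunc}. The speeds differ by $\GO(m)$ in $L^1$,
and the artificial front has size $\GO(Vm)$. Thus
$\Delta V=-2m+\GO(Vm)\le-m$ if $V_0$ is small. Moreover
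$\Delta Q\lesssim Vm$ and $(\Delta E)_++|\Delta M|\lesssim m$. This is
case (B).

\smallskip\noindent
\emph{Conversion.} Let $I:=\ell_\alpha/2$. By the choice of $\kappa$, a front
of size $2I$ is replaced by waves of total size at most $I$. The changes in
$E$ and $M$ are $\GO(I)$, and we are in case (B).

\smallskip\noindent
\emph{Cutting, or collision of two artificial fronts.} Here $\sigma^*$ and
$M$ are unchanged, while $V,Q,E$ do not increase. We take $I:=0$.
\end{proof}

\subsection{Construction of the approximations}

Choose a step function $u_0^\eps$ with finitely many jumps such that
\[
u_0^\eps(-\infty)=u_0(-\infty),\qquad TV(u_0^\eps)\le TV(u_0),\qquad
\|u_0^\eps-u_0\|_{L^\infty}\le\eps .
\]
We regard all its jumps as artificial fronts. Starting from $t=0$, we repeat
the following instruction.
\begin{itemize}
\item If $E>\eps^3$, {\bf restart}: convert all artificial fronts, and then
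cut all waves into pieces with $\vartheta\le\eps^3$.
\item Otherwise, if some pair of fronts collides, perform one such collision.
\item Otherwise, move every front with its speed $\Lam_\alpha$ until some
pair collides, or forever if none does.
\end{itemize}
Operations take no time, and several may be performed in succession at the
same point. There is thus no need to perturb the speeds when more than two
fronts meet.

Initially $\Upsilon\lesssim TV(u_0)$, so that $\Upsilon\le V_0$ if $c$ is
small. By induction, Proposition~\ref{P:Glimm} applies to every operation,
$\Upsilon$ never increases, and $V\le\Upsilon\lesssim TV(u_0)$.

\subsubsection*{Number of restarts.}
After a restart, \eqref{theta} gives $E\le\eps^3V^2/2\le\eps^3/2$. Before the
next restart, $E$ must increase by more than $\eps^3/2$. By \eqref{key},
$\Upsilon$ then decreases by a fixed multiple of $\eps^3$. There are
therefore $\GO(\eps^{-3})$ restarts.

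\subsubsection*{Number of collisions.}
Consider the following four non-negative integers, in this order:
\begin{enumerate}
\item the number of waves;
\item the number of pairs of waves $\alpha<\beta$ with $j_\alpha>j_\beta$;
\item the number of pairs $\alpha<\beta$ with $\alpha$ artificial and $\beta$
a wave;
\item the number of artificial fronts.
\end{enumerate}
A collision of two waves of the same family lowers the first. A collision of
two waves of different families lowers the second. A collision of an
artificial front with a wave lowers the third, and a collision of two
artificial fronts lowers the fourth. In each case, none of the earlier
integers increases. The quadruple thus decreases strictly in the
lexicographic order, which admits no infinite decreasing sequence. So only
finitely many collisions can occur without a restart.

\subsubsection*{Accuracy.}
The algorithm therefore performs finitely many operations and defines
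$u^\eps$ for all $t\ge0$, with $TV(u^\eps(t))\lesssim V\lesssim TV(u_0)$.
When a motion begins, fronts at the same position have strictly increasing
speeds, so all positions are distinct until it ends. During a motion we have
$E\le\eps^3$. Hence the artificial fronts have total strength at most
$\eps^3$, and by \eqref{theta} every wave satisfies
\[
0\le\Lam_\alpha-\sigma_\alpha(0)\le\vartheta_\alpha\lesssim\eps .
\]
This proves the first statement of Theorem~\ref{T:main}.

%==================================================================
\section{Convergence to the entropy solution}
\label{S:conv}

\subsection{Speeds of nearby fronts}

A jump of the limit may be formed by many fronts, and we must show that they
travel together. For a configuration and $\rho>0$, set
\[
D_\rho:=\sum_{\substack{\alpha,\beta\ {\rm waves}\\ |x_\alpha-x_\beta|<\rho}}
\ell_\alpha\ell_\beta\,(\Lam_\alpha-\Lam_\beta)^2 .
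\]

\begin{lemma}\label{L:Bony}
The approximations satisfy $\int_0^\infty D_\rho(t)\,dt\lesssim\rho$,
uniformly in $\eps$.
\end{lemma}

\begin{proof}
Let $g(x):=\max(-\rho,\min(x,\rho))$ and
\[
B:=\sum_{\alpha,\beta\ {\rm waves}}
\ell_\alpha\ell_\beta\,(\Lam_\alpha-\Lam_\beta)\,g(x_\alpha-x_\beta).
\]
We have $|B|\lesssim\rho$, and $dB/dt=D_\rho$ almost everywhere during a
motion. Since $g(0)=0$, the waves located at a given point enter $B$ only
through their contribution to $M$, and they do so linearly, with coefficients
$\GO(\rho)$. At an operation, \eqref{key} therefore gives
$|\Delta B|\lesssim\rho\,|\Delta M|\lesssim-\rho\,\Delta\Upsilon$. These
jumps add up to $\GO(\rho)$, and the lemma follows by integration in time.
\end{proof}

\subsection{The limit at a fixed time}

To a configuration we associate the measures
\[
\mu:=\sum_\alpha\ell_\alpha\,\delta_{x_\alpha},\qquad
\nu:=\sum_\alpha\Lam_\alpha\,[u_\alpha]\,\delta_{x_\alpha}.
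\]

\begin{lemma}\label{L:static}
Consider configurations with $V^n\le V_0$, where $V_0$ is small enough, whose
step functions $w^n$ converge to $w$ in $L^1_{\rm loc}$. Suppose that
\[
E^n\to0,\qquad\lim_{\rho\to0}\ \limsup_{n\to\infty}D^n_\rho=0 .
\]
Then all jumps of $w$ are admissible shocks, and $\nu^n$ converges weakly-$*$
to $\Acal[w]$.
\end{lemma}

\begin{proof}
It suffices to identify the limit of any weakly-$*$ convergent subsequence of
$\nu^n$. We may thus assume that $w^n\to w$ almost everywhere,
$\mu^n\rightharpoonup\mu$, and $\nu^n\rightharpoonup\nu$. Then
$|Dw|\lesssim\mu$. We take $w$ right-continuous.

\smallskip\noindent
{\bf Step 1. The non-atomic part.} Let $J$ be a bounded open interval with
$\mu(\del J)=0$, and choose $y\in J$ with $w^n(y)\to w(y)$. By
\eqref{consist}, every wave in $J$ satisfies
$\big(\Lam_\alpha-A(w^n(y))\big)[u_\alpha]=\GO\big(\ell_\alpha\,\mu^n(J)\big)$.
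Hence
\[
\big|\nu^n-A(w^n(y))\,Dw^n\big|(J)\lesssim\mu^n(J)^2+E^n .
\]
We let $n\to\infty$ and use that the oscillation of $w$ on $J$ is
$\GO(\mu(J))$. This gives
\[
|\nu-A(w)\,Dw|(J)\lesssim\mu(J)^2,
\]
and by exhaustion the same holds for every open interval. For any $h>0$,
finitely many points divide $\RR$ into open intervals with $\mu(J)\le h$.
Summing over them, we see that the non-atomic part of $\nu-A(w)Dw$ has mass
$\GO(h)$. It therefore vanishes.

\smallskip\noindent
{\bf Step 2. The atoms.} Fix $x\in\RR$. By a diagonal argument there are
$\rho_n\to0$ such that, with $J_n:=(x-\rho_n,x+\rho_n)$, no front lies on
$\del J_n$ and
\[
w^n(x\pm\rho_n)\to w(x\pm),\qquad\nu^n(J_n)\to\nu(\{x\}).
\]
In this step and the next, sums run over the waves in $J_n$. Let $\Lam^n$ be
the mean of their speeds with weights $\ell_\alpha$, or $0$ if there is no
wave. By the Cauchy--Schwarz inequality,
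\[
\Big(\sum\ell_\alpha|\Lam_\alpha-\Lam^n|\Big)^2
\le\Big(\sum\ell_\alpha\Big)\sum\ell_\alpha(\Lam_\alpha-\Lam^n)^2
\le D^n_{2\rho_n}\to0 .
\]
Along a subsequence, $\Lam^n$ tends to some $\Lam$. Since
$\vartheta_\alpha^3\lesssim E^n$, we obtain
\begin{equation}\label{mono}
\sum\int_0^{\ell_\alpha}|\sigma_\alpha-\Lam|\,d\tau\to0 .
\end{equation}
The artificial fronts have total size at most $E^n$. Consequently
$\nu(\{x\})=\Lam\,\big(w(x+)-w(x-)\big)$.

\smallskip\noindent
{\bf Step 3. Admissibility.} Suppose that $w(x+)\ne w(x-)$. It remains to
show that this jump is an admissible shock with speed $\Lam$. By
\eqref{mono}, $\Lam$ lies in one of the disjoint closed intervals $\Sigma_j$,
and the fronts of all other families in $J_n$ have total size $o(1)$. Let
$Z=(U,v)$ be the solution on $[-V_0,V_0]$ of
\[
Z'=G(Z):=\big(\tr_j(Z,\Lam),\ \tlam_j(Z,\Lam)-\Lam\big),\qquad
Z(0)=(w(x-),0).
\]
For a $j$-wave $\alpha$ in $J_n$, let $e_\alpha$ be its sign and $\xi_\alpha$
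the sum of the signed strengths of the preceding $j$-waves in $J_n$. On
$[0,\ell_\alpha]$, compare the two functions
\[
\tau\mapsto Z(\xi_\alpha+e_\alpha\tau),\qquad
\tau\mapsto\big(u_\alpha(\tau),\,e_\alpha z_\alpha(\tau)\big).
\]
The first solves $X'=e_\alpha G(X)$. The second solves the same equation up
to an error $\GO(|\sigma_\alpha-\Lam|)$. Now place the intervals
$[0,\ell_\alpha]$ end to end. The first function is then continuous. The
second starts at $Z(0)+o(1)$ and ends at $(w(x+),0)+o(1)$. Its jumps have
total size $o(1)$: each $z_\alpha$ vanishes at both ends, so they come only
from the other families. By \eqref{mono} and Gronwall's lemma, the difference
of the two functions tends to zero uniformly.

Along a subsequence, the total signed strength of the $j$-waves tends to some
$s$, and $Z(s)=(w(x+),0)$. In particular $s\ne0$; let $e$ be its sign. Let
$\xi$ lie strictly between $0$ and $s$. For large $n$, the path
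$\xi_\alpha+e_\alpha\tau$ reaches $\xi$, and it first does so within a wave
of sign $e$. Since $z_\alpha\ge0$, we obtain $e\,v(\xi)\ge0$ in the limit.
By \eqref{char}, the triple
\[
\big(U(e\tau),\ e\,v(e\tau),\ \Lam\big),\qquad0\le\tau\le|s|,
\]
is therefore a $j$-wave from $w(x-)$ to $w(x+)$ with constant speed $\Lam$.
\end{proof}

\subsection{Conclusion}

\subsubsection*{The limit is an entropy solution.}
The functions $u^\eps$ are uniformly bounded, as are their total variations
and the speeds of their fronts. They are thus uniformly Lipschitz continuous
in time for the $L^1$ distance. By Helly's theorem, every sequence $\eps\to0$
has a subsequence along which $u^n(t)\to u(t)$ in $L^1_{\rm loc}$ for all
$t$. The limit satisfies the same bounds, and $u(0)=u_0$. By construction,
\begin{equation}\label{approxeq}
\del_tu^n+\nu^n(t)=0
\end{equation}
in the sense of distributions. Set
\[
\Gamma_n(t):=\sum_{k\ge0}2^k\,D^n_{4^{-k}}(t),
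\qquad\text{so that}\qquad\int_0^\infty\Gamma_n\,dt\lesssim1
\]
by Lemma~\ref{L:Bony}. We discard the countably many times at which an
operation occurs. At any other time $t$, Lemma~\ref{L:static} applies to
every subsequence along which $\Gamma_n(t)$ is bounded. By Fatou's lemma such
a subsequence exists for almost every $t$, and then all jumps of $u(t)$ are
admissible. Taking the indices $n$ with
$\Gamma_n(t)\le1+\liminf_k\Gamma_k(t)$ also shows that $\Acal[u(t)]$ depends
measurably on $t$.

Let $\varphi$ be a test function supported in $(0,T)\times\RR$. The functions
$h_n(t):=\langle\nu^n(t)-\Acal[u(t)],\varphi(t,\cdot)\rangle$ are uniformly
bounded. For almost every $t$, they tend to zero along every subsequence on
which $\Gamma_n(t)$ is bounded. Hence $h_n^2/(1+\Gamma_n)\to0$ almost
everywhere, and dominated convergence gives
\[
\Big(\int_0^T|h_n|\,dt\Big)^2
\le\int_0^T\frac{h_n^2}{1+\Gamma_n}\,dt\ \int_0^T(1+\Gamma_n)\,dt\to0 .
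\]
Passing to the limit in \eqref{approxeq}, we obtain $\del_tu+\Acal[u(t)]=0$.
This proves the second statement of Theorem~\ref{T:main}.

\subsubsection*{Identification of the limit.}
This last step is standard. Let $S$ be a Riemann semigroup. The error formula
for Lipschitz semigroups \cite[Theorem~2.9]{Bressan2} reads
\[
\|u^\eps(T)-S_Tu^\eps(0)\|_{L^1}\le L_0\int_0^T\liminf_{h\to0+}
\frac{\|u^\eps(t+h)-S_hu^\eps(t)\|_{L^1}}{h}\,dt .
\]
Suppose that no operation occurs at the time $t$ and that $h$ is small. By
\eqref{semi}, $S_hu^\eps(t)$ is obtained by solving the Riemann problem at
each front. For a wave, the fan and the front differ by $\GO(\ell_\alpha)$ on
an interval of length $h\vartheta_\alpha$, and agree elsewhere. For an
artificial front, they differ by $\GO(\ell_\alpha)$ on an interval of length
$\GO(h)$. The integrand is therefore $\GO(\eps V+E)=\GO(\eps)$. Finally,
\eqref{semi} gives
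$\int_a^b|S_Tu^\eps(0)-S_Tu_0|\,dx\lesssim\eps\,(b-a+T)$. This completes the
proof of Theorem~\ref{T:main}. \qed

%==================================================================
\begin{thebibliography}{99}
\small

\bibitem{ACM} \auth{F. Ancona, L. Caravenna, and A. Marson}, On the structure
of BV entropy solutions for hyperbolic systems of balance laws with general
flux function, arXiv:1803.01889.

\bibitem{AM} \auth{F. Ancona and A. Marson}, Existence theory by front
tracking for general nonlinear hyperbolic systems, \emph{Arch. Rational Mech.
Anal.} 185 (2007), 287--340.

\bibitem{BaM} \auth{E. Baitenov and S. Modena}, The cost functional for
hyperbolic systems of conservation laws, arXiv:2611.30664.

\bibitem{BJ} \auth{P. Baiti and H.K. Jenssen}, On the front-tracking
algorithm, \emph{J. Math. Anal. Appl.} 217 (1998), 395--404.

\bibitem{BLP} \auth{P. Baiti, P.G. LeFloch, and B. Piccoli}, Uniqueness of
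classical and nonclassical solutions for nonlinear hyperbolic systems,
\emph{J. Differential Equations} 172 (2001), 59--82.

\bibitem{Bianchini1} \auth{S. Bianchini}, Interaction estimates and Glimm
functional for general hyperbolic systems, \emph{Discrete Contin. Dyn. Syst.}
9 (2003), 133--166.

\bibitem{Bianchini2} \auth{S. Bianchini}, On the Riemann problem for
non-conservative hyperbolic systems, \emph{Arch. Rational Mech. Anal.} 166
(2003), 1--26.

\bibitem{BB} \auth{S. Bianchini and A. Bressan}, Vanishing viscosity
solutions of nonlinear hyperbolic systems, \emph{Ann. of Math.} 161 (2005),
223--342.

\bibitem{BM} \auth{S. Bianchini and S. Modena}, Quadratic interaction
functional for general systems of conservation laws, \emph{Comm. Math. Phys.}
338 (2015), 1075--1152.

\bibitem{Bony} \auth{J.-M. Bony}, Solutions globales born\'ees pour les
mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace,
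\emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles},
Saint-Jean-de-Monts, 1987.

\bibitem{Bressan1} \auth{A. Bressan}, Global solutions of systems of
conservation laws by wave-front tracking, \emph{J. Math. Anal. Appl.} 170
(1992), 414--432.

\bibitem{Bressan2} \auth{A. Bressan}, \emph{Hyperbolic systems of
conservation laws. The one-dimensional Cauchy problem}, Oxford University
Press, 2000.

\bibitem{CT} \auth{M.G. Crandall and L. Tartar}, Some relations between
nonexpansive and order preserving mappings, \emph{Proc. Amer. Math. Soc.} 78
(1980), 385--390.

\bibitem{Dafermos} \auth{C.M. Dafermos}, Polygonal approximations of
solutions of the initial value problem for a conservation law, \emph{J. Math.
Anal. Appl.} 38 (1972), 33--41.

\bibitem{DLM} \auth{G. Dal Maso, P.G. LeFloch, and F. Murat}, Definition and
weak stability of nonconservative products, \emph{J. Math. Pures Appl.} 74
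(1995), 483--548.

\bibitem{DiPerna} \auth{R.J. DiPerna}, Global existence of solutions to
nonlinear hyperbolic systems of conservation laws, \emph{J. Differential
Equations} 20 (1976), 187--212.

\bibitem{GL} \auth{O. Glass and P.G. LeFloch}, Nonlinear hyperbolic systems:
nondegenerate flux, inner speed variation, and graph solutions, \emph{Arch.
Rational Mech. Anal.} 185 (2007), 409--480. Numbering as in
arXiv:math/0701041.

\bibitem{Glimm} \auth{J. Glimm}, Solutions in the large for nonlinear
hyperbolic systems of equations, \emph{Comm. Pure Appl. Math.} 18 (1965),
697--715.

\bibitem{IL} \auth{T. Iguchi and P.G. LeFloch}, Existence theory for
hyperbolic systems of conservation laws with general flux-functions,
\emph{Arch. Rational Mech. Anal.} 168 (2003), 165--244.

\bibitem{Liu} \auth{T.-P. Liu}, Admissible solutions of hyperbolic
conservation laws, \emph{Mem. Amer. Math. Soc.} 30 (1981), no.~240.

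\bibitem{LY} \auth{T.-P. Liu and T. Yang}, Weak solutions of general systems
of hyperbolic conservation laws, \emph{Comm. Math. Phys.} 230 (2002),
289--327.

\bibitem{Risebro} \auth{N.H. Risebro}, A front-tracking alternative to the
random choice method, \emph{Proc. Amer. Math. Soc.} 117 (1993), 1125--1139.

\end{thebibliography}

\end{document}
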